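\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}

\title{Periodicity of constant scalar curvature K\"ahler metrics on infinite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $\Z^q$-cover of a compact K\"ahler manifold $(X,\omega)$, with no bounded holomorphic vector fields. We prove that a constant scalar curvature K\"ahler metric on $M$ is periodic if it is uniformly equivalent to $\omega$ and its potential grows at most like a power of the distance less than two. This is a Liouville theorem of Moser--Struwe and Caffarelli--Li type for the scalar curvature equation. Its main ingredient is a quantitative convexity estimate for the K-energy whose constants do not depend on the volume. With no assumption on vector fields, we also show that existence of such metrics with bounded potential descends from residually finite amenable covers to $X$.
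\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $M\to X$ be a connected Galois cover with deck group $\Gamma$. We write $\omega$ also for its pullback, and $r$ for the distance from a fixed point of $M$. With $dd^c=i\partial\bar\partial$, set
\[
\cH(M)=\{u\in C^\infty(M)\ \mid\ C^{-1}\omega\le \omega_u:=\omega+dd^cu\le C\omega\ \text{ for some } C>0\}.
\]
If $\Gamma$ is finite, passing to $M$ creates no essentially new constant scalar curvature K\"ahler (cscK) metrics. By the uniqueness theorem \cite{BB} and Cartan's fixed point theorem, an automorphism makes any cscK metric $\omega_u$ invariant under $\Gamma$. For infinite $\Gamma$ this argument is not available, and one is led to the following Liouville problem.

\begin{question}\label{q}
Suppose that $u\in\cH(M)$ has moderate growth and that $\omega_u$ is cscK. Must $\omega_u$ be periodic, that is, $\Gamma$-invariant? Must the class $[\omega]$ on $X$ at least contain a cscK metric?
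\end{question}

For second order equations with periodic coefficients this is a classical problem \cite{AL,MS,CL}. The cscK equation has order four and no maximum principle, and we know of no answer for it in the literature. Our first result settles the question for abelian covers without bounded holomorphic vector fields.

\begin{theorem}\label{thm:A}
Suppose that $\Gamma=\Z^q$ and that $M$ has no nonzero bounded holomorphic vector field. Let $u\in\cH(M)$ satisfy
\begin{equation}\label{eq:growth}
|u|\le C(1+r)^{2-\alpha}\qquad\text{for some }\alpha>0.
\end{equation}
If $\omega_u$ is cscK, then $u$ is the sum of a periodic function and a pluriharmonic function of linear growth. In particular, $\omega_u$ is the pullback of a cscK metric in $[\omega]$.
\end{theorem}

We do not assume that $X$ has a cscK metric; this is part of the conclusion. The hypothesis on vector fields holds whenever $K_X$ is ample, by the Bochner formula and Yau's maximum principle for the K\"ahler--Einstein metric.

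Some hypothesis on vector fields is necessary. Let $\Z^2$ act on $\mathbb C\times\mathbb P^1$ by lattice translations combined with irrational rotations about a fixed axis. For a generic $g\in PGL_2(\mathbb C)$, the metric $\omega_{\mathbb C}+g^*\omega_{FS}$ is cscK, has bounded potential, and is not periodic.

The exponent in \eqref{eq:growth} cannot be raised to $2$. Indeed, if $q\ge1$ and $\omega$ is cscK, then $[\omega]$ can be moved slightly by a class pulled back from the Albanese torus. The new class contains a cscK metric, whose potential on $M$ has quadratic growth. We do not treat the borderline condition $u=o(r^2)$.

Our second result answers the existence part of Question \ref{q} for many more groups, and it allows automorphisms.

\begin{theorem}\label{thm:B}
Suppose that $\Gamma$ is amenable and residually finite. If $\omega_u$ is cscK for some bounded $u\in\cH(M)$, then $[\omega]$ contains a cscK metric on $X$.
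\end{theorem}

Since cscK polarized manifolds are K-polystable \cite{BDL2}, the algebraic obstructions survive on the cover.

\begin{corollary}
If $[\omega]=c_1(L)$ and the hypotheses of Theorem \ref{thm:A} or Theorem \ref{thm:B} hold, then $(X,L)$ is K-polystable.
\end{corollary}

For example, Ross's unstable polarizations on products of curves \cite{Ro} cannot be stabilized by giving up periodicity on a $\Z^q$-cover, within the class \eqref{eq:growth}.

\paragraph{Relation to earlier work.}
Liouville theorems with periodic data were proved by Avellaneda--Lin \cite{AL} for linear equations, by Moser--Struwe \cite{MS} for quasilinear equations, and by Caffarelli--Li \cite{CL} for the real Monge--Amp\`ere equation. Hu--Tu \cite{HT} recently treated plurisubharmonic functions with periodic complex Monge--Amp\`ere measure. In K\"ahler geometry, Hein \cite{He} studied Ricci-flat metrics on $\mathbb C^m\times Y$. Klemmensen \cite{Kl} classified the cscK metrics uniformly equivalent to a Calabi--Yau cone, and Sha \cite{Sh} gave conditions for a cscK perturbation of a complete K\"ahler--Einstein metric to be Einstein. In these three results the model metric is Einstein, whereas our $X$ need not carry any Einstein metric.

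We replace the maximum principle by the convexity of the K-energy \cite{BB}. To make convexity strict, Berman--Berndtsson \cite{BB} perturb the K-energy and construct an approximate critical point of the perturbed functional. Berman--Darvas--Lu \cite{BDL2} twist by a K\"ahler form adapted to the potential under study, and they bound the twisted minimizers uniformly in the twisting parameter. We use these devices in Proposition \ref{prop:convex} and in Section \ref{sec:B}. The new point in Proposition \ref{prop:convex} is that the approximate critical point can be built with estimates independent of the volume, although the linearized operator has no spectral gap. We also use the comparison of a solution with its translates, as in \cite{MS,CL}, Widman's hole filling \cite{Wi}, and comparison with a homogenized equation, as in \cite{AL}.

\section{Preliminaries}

\subsection{The scalar curvature operator}

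Our conventions are $\Delta_\omega f=\tr_\omega dd^cf$ and $S(\omega)=\tr_\omega\Ric\omega$. We normalize $|df|$ so that $\langle-\Delta f,f\rangle=\|df\|^2$. Fix $s\in\R$. For K\"ahler forms $\omega_0$ and $\omega_1=\omega_0+dd^cf$, put $F=\log(\omega_1^n/\omega_0^n)$ and
\[
\Theta(\omega_0,\omega_1)=n\Ric\omega_0\wedge\sum_{k=0}^{n-2}\omega_0^k\wedge\omega_1^{n-2-k}-s\sum_{k=0}^{n-1}\omega_0^k\wedge\omega_1^{n-1-k}.
\]
This form is closed. Since $\Ric\omega_1=\Ric\omega_0-dd^cF$, we have
\begin{equation}\label{eq:identity}
(S(\omega_1)-s)\omega_1^n-(S(\omega_0)-s)\omega_0^n=dd^c\big(f\,\Theta(\omega_0,\omega_1)-nF\omega_1^{n-1}\big).
\end{equation}
At a cscK metric the linearization of $S$ is $-T$, where
\[
Tf=\Delta^2f+\langle\Ric,dd^cf\rangle .
\]
For compactly supported $f$ one has $\langle Tf,f\rangle=\|\bar\partial\nabla^{1,0}f\|^2$; see \cite[Chapter 4]{Sz}.

\begin{lemma}\label{lem:reg}
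If $u\in\cH(M)$ and $\omega_u$ is cscK, then all covariant derivatives of $\omega_u$ are bounded.
\end{lemma}

\begin{proof}
On coordinate balls of a uniform size we can write $\omega_u=dd^c\varphi$ with $\varphi$ uniformly bounded. The bounded function $\log\det(\varphi_{i\bar j})$ has constant $\omega_u$-Laplacian, so it is H\"older continuous by the Krylov--Safonov estimate. Then \cite{Wa} gives a $C^{2,\beta}$ bound for $\varphi$, and Schauder estimates give all higher bounds.
\end{proof}

\subsection{Geodesics and the energy functionals}

Let $(Y,\omega_0)$ be a compact K\"ahler manifold of volume $V$ and average scalar curvature $\bar S$, and let $\chi\in[\omega_0]$ be K\"ahler. The K-energy $\cK$ and the functional $\cJ_\chi$ vanish at $0$, and their differentials at $\phi$ are
\[
V^{-1}(\bar S-S(\omega_\phi))\,\omega_\phi^n\qquad\text{and}\qquad V^{-1}(\tr_{\omega_\phi}\chi-n)\,\omega_\phi^n .
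\]
With this normalization they are unchanged by pullback to a finite cover.

Let $\omega_1=\omega_0+dd^c\psi$ be K\"ahler, and let $\phi_t$ be the weak geodesic from $0$ to $\psi$ \cite{Ch}. It is the upper envelope of the subgeodesics with these endpoints, and it is convex in $t$. Its endpoint velocities satisfy
\[
\dot\phi_0\le\psi\le\dot\phi_1,\qquad \sup|\dot\phi_i|\le\sup|\psi|,\qquad \int_Y\dot\phi_0\,\omega_0^n=\int_Y\dot\phi_1\,\omega_1^n .
\]

\begin{theorem}[{\cite[Theorem 1.1, Lemma 3.5]{BB}}; see also {\cite[Section 3]{BDL2}}]\label{thm:slope}
For every $\lambda\ge0$,
\[
\cK(\psi)+\lambda\cJ_\chi(\psi)\ge V^{-1}\int_Y\dot\phi_0\big(\bar S-S(\omega_0)+\lambda(\tr_{\omega_0}\chi-n)\big)\omega_0^n .
\]
\end{theorem}

We record three consequences. Applying the case $\lambda=0$ from both endpoints gives, for every $s\in\R$,
\begin{equation}\label{eq:mono}
\int_Y\dot\phi_0\,(s-S(\omega_0))\,\omega_0^n\le\int_Y\dot\phi_1\,(s-S(\omega_1))\,\omega_1^n .
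\end{equation}
Next take $\chi=\omega_1$, let $\lambda\to\infty$, and compute $\cJ_\chi(\psi)$ along $t\psi$. This gives
\begin{equation}\label{eq:J}
-\int_Y\dot\phi_0\,\Delta_{\omega_0}\psi\ \omega_0^n\ge n\int_0^1(1-t)\int_Y d\psi\wedge d^c\psi\wedge(\omega_0+t\,dd^c\psi)^{n-1}\,dt .
\end{equation}
Finally, integration by parts gives
\begin{equation}\label{eq:I}
\int_Y(\psi-\dot\phi_0)\,\omega_0^n+\int_Y(\dot\phi_1-\psi)\,\omega_1^n=\sum_{k=0}^{n-1}\int_Yd\psi\wedge d^c\psi\wedge\omega_0^k\wedge\omega_1^{n-1-k}.
\end{equation}

\subsection{Abelian covers}

Let $\Gamma=\Z^q$. Harmonic $1$-forms on $X$ are $d^c$-closed. Integrating them on $M$ gives a map
\[
x=(x^1,\dots,x^q):M\to\R^q,\qquad x\circ\gamma=x+\gamma,\qquad dd^cx^i=0 .
\]
This map is a quasi-isometry. We put $M_R=\{|x|<R\}$ and write $B_R$ for the ball in $\R^q$. The $(1,1)$-forms
\[
\Omega^{ij}=\tfrac12(dx^i\wedge d^cx^j+dx^j\wedge d^cx^i)
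\]
are closed and periodic. For a function $\eta$ on $\R^q$,
\begin{equation}\label{eq:chain}
dd^c(\eta\circ x)=\sum(\partial_i\partial_j\eta)(x)\,\Omega^{ij}.
\end{equation}
Thus cutoff functions at scale $L$ have complex Hessian $O(L^{-2})$. We will also use the scale invariant Poincar\'e inequality on $M$.

\begin{lemma}\label{lem:grad}
Let $u\in\cH(M)$ satisfy \eqref{eq:growth} with $\alpha\le1$, and fix $\gamma\in\Gamma$. Then
\[
|du|+|\gamma^*u-u|\le C(1+r)^{1-\alpha/2},\qquad |d(\gamma^*u-u)|\le C\log(2+r).
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the heat semigroup of $\omega$. By Dungey's theorem \cite{Du}, the gradient of its kernel at $(p,p')$ is at most
\[
Ct^{-1/2}\,\mathrm{Vol}(B(p,\sqrt t))^{-1}e^{-\dist(p,p')^2/Ct},\qquad t>0 .
\]
Hence $|f|\le(a+r)^k$ with $a,k\ge 0$ implies $|dP_tf|\le C_kt^{-1/2}(a+r+\sqrt t)^k$. The function $\Delta_\omega u$ is bounded, and
\[
u=P_tu-\int_0^tP_\tau\Delta_\omega u\,d\tau .
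\]
Taking $\sqrt t=(1+r)^{1-\alpha/2}$ gives the bound on $du$. Since $\gamma$ moves points a bounded distance, the bound on $\gamma^*u-u$ follows.

The operator $D=\gamma^*-1$ commutes with $P_t$, so $dDP_t=dP_{t/2}DP_{t/2}$. Using the gradient bound twice, we get
\[
|dDP_tu|\le Ct^{-1}(1+r+\sqrt t)^2,\qquad |dDP_\tau\Delta_\omega u|\le C\min(\tau^{-1/2},\tau^{-1}).
\]
Now take $\sqrt t=2+r$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $M$ has no nonzero bounded holomorphic vector field, and let $u\in\cH(M)$. There is $\sigma>0$ such that, in the norms of $\omega_u$, every compactly supported $(1,0)$ vector field $Z$ satisfies $\|\bar\partial Z\|^2\ge\sigma\|Z\|^2$.
\end{lemma}

\begin{proof}
The statement is stable under uniform equivalence of metrics, so we may take $u=0$. A unitary character $\chi$ of $\Gamma$ defines a flat line bundle $L_\chi\to X$. A holomorphic section of $T_X\otimes L_\chi$ lifts to a bounded holomorphic vector field on $M$, so it vanishes. Hence the lowest eigenvalue of $\bar\partial^*\bar\partial$ on $T_X\otimes L_\chi$ is positive. It is continuous in $\chi$, so it has a positive minimum $\sigma$ on the character torus. Apply this to the fields $\sum_\gamma\chi(\gamma)\gamma^*Z$ and use Parseval's identity.
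\end{proof}

\section{The Liouville theorem}\label{sec:A}

In this section the hypotheses of Theorem \ref{thm:A} are in force, with $0<\alpha\le1$ and $s=S(\omega_u)$. The operators $\nabla,\Delta,T$, the volume form $dV=\omega_u^n$ and all norms refer to $\omega_u$. An unmarked norm is the $L^2$ norm. By Lemma \ref{lem:reg}, elliptic estimates are uniform on $M$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:gap}
\langle Tf,f\rangle\ge\sigma\|df\|^2,\qquad f\in H^2(M).
\end{equation}
We set
\[
|f|_*=\sum_{j=1}^4|\nabla^jf|,\qquad \|f\|_*=\big\||f|_*\big\| .
\]
It is important that these contain no term of order zero.

Fix $\gamma\in\Gamma$ and let $w=\gamma^*u-u-c$ for a constant $c$. The metrics $\omega_u$ and $\omega_u+dd^cw=\gamma^*\omega_u$ have the same scalar curvature. Integrating the linearization of $S$ along the segment between them shows that $w$ solves a linear, uniformly elliptic equation of order four. Its coefficients have bounded derivatives, and it annihilates constants. Therefore
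\begin{equation}\label{eq:interior}
|w|_*(p)\le C\min\big(\|w\|_{L^2(B(p,1))},\ \|dw\|_{L^2(B(p,1))}\big),\qquad p\in M .
\end{equation}

\paragraph{Outline of the proof of Theorem \ref{thm:A}.}
We must show that $w$ is constant. The equation for $w$ is not known to be coercive, so we cannot obtain an energy estimate by integration by parts. Instead, convexity of the K-energy yields an almost scale invariant Caccioppoli inequality (Proposition \ref{prop:cacc}). Consequently $w$ is nearly constant at a scale $\ell$ much smaller than $R$.

We then average \eqref{eq:identity} at scale $\ell$. Although the equation has order four, the averaged equation has order two and constant coefficients. The coefficients are cohomological, and the Bochner formula shows that they are positive definite (Lemma \ref{lem:average}). So $w$ is close to a harmonic function at every large scale. Since its growth is sublinear, it must be constant.

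\medskip

Fix $\zeta\in C_c^\infty(B_1)$ with $\int\zeta^2=1$. For large $R$ put $\ell=R^{1-\alpha/4}$. For a form $\nu$ of top degree on $M$, define its average by
\[
[\nu](y)=\int_M\ell^{-q}\zeta^2\Big(\frac{y-x}{\ell}\Big)\,\nu,\qquad y\in\R^q .
\]
If $\nu$ is periodic, comparison with a Riemann sum gives $[\nu]=\int_X\nu+O(1/\ell)$. In particular $C^{-1}\le[dV]\le C$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Define
\[
E(R)=R^{-q/2}\inf_{c\in\R}\|\gamma^*u-u-c\|_{L^2(M_R)}.
\]
Lemma \ref{lem:grad} gives $E(R)\le CR^{1-\alpha/2}$. Let $R$ be large, choose $c$ so that $w$ has mean zero on $M_{3R}$, and put
\[
\mathsf N=\|w\|_{L^2(M_{3R})}=(3R)^{q/2}E(3R).
\]
Introduce the following functions on $\R^q$:
\[
W(y)=\frac{[w\,dV](y)}{[dV](y)},\qquad \mu(y)=\big[\,(|w-W(y)|^2+|w|_*^2)\,dV\big](y).
\]
By Jensen's inequality, $\|W\|_{L^2(B_R)}\le C\mathsf N$. The Poincar\'e inequality and \eqref{eq:interior} give
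\[
\mu(y)\le C\ell^{2-q}\int_{\{|x-y|<C\ell\}}|dw|^2dV .
\]
Integrating in $y$ and using Proposition \ref{prop:cacc} below, we obtain
\begin{equation}\label{eq:mu}
\int_{B_{R/2}}\mu\le C\ell^2\int_{M_R}|dw|^2dV\le CR^{-\alpha/8}\mathsf N^2 .
\end{equation}

Apply \eqref{eq:identity} with $\omega_0=\omega_u$, $\omega_1=\gamma^*\omega_u$ and $f=w$. Its left side vanishes. Writing $\Theta=\Theta(\omega_0,\omega_1)$, averaging, and using \eqref{eq:chain}, we get
\[
\sum\partial_i\partial_j\big[\Omega^{ij}\wedge(w\,\Theta-nF\omega_1^{n-1})\big]=0 .
\]
Let $A$ be the positive definite matrix of Lemma \ref{lem:average} below. Then
\[
\sum A^{ij}\partial_i\partial_jW=\sum\partial_i\partial_jG^{ij},
\]
where
\[
G^{ij}(y)=W(y)\big(A^{ij}-[\Omega^{ij}\wedge\Theta](y)\big)-\big[\Omega^{ij}\wedge\big((w-W(y))\Theta-nF\omega_1^{n-1}\big)\big](y).
\]
The form $\Theta$ is bounded and $|F|\le C|w|_*$. Hence Lemma \ref{lem:average} gives $|G|\le CR^{-\alpha/2}|W|+C\mu^{1/2}$ on $B_R$. By \eqref{eq:mu},
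\[
\|G\|_{L^2(B_{R/2})}\le CR^{-\alpha/16}\mathsf N .
\]

Apply the bounded Fourier multipliers $\xi_i\xi_j/A(\xi,\xi)$ to $\mathbf 1_{B_{R/2}}G^{ij}$ and sum. This produces a function $W'$ with $\|W'\|_{L^2(\R^q)}\le CR^{-\alpha/16}\mathsf N$ such that $H=W-W'$ solves $\sum A^{ij}\partial_i\partial_jH=0$ in $B_{R/2}$. For $0<\theta<1/8$, the interior gradient estimate for $H$ gives
\[
\|W-H(0)\|_{L^2(B_{2\theta R})}\le C\big(\theta^{1+q/2}+R^{-\alpha/16}\big)\mathsf N .
\]
Suppose that $\ell\le\theta R$. Integrate the inequality $|w-H(0)|^2\le2|w-W(y)|^2+2|W(y)-H(0)|^2$ against the averaging kernel, over $M$ and over $y\in B_{2\theta R}$. This yields
\[
\|w-H(0)\|^2_{L^2(M_{\theta R})}\le2\int_{B_{2\theta R}}\mu+C\|W-H(0)\|^2_{L^2(B_{2\theta R})}.
\]
Altogether,
\[
E(\theta R)\le C\big(\theta+\theta^{-q/2}R^{-\alpha/16}\big)E(3R),
\]
with $C$ independent of $\theta$ and $R$.

Fix $\theta$ small enough and put $\tau=\theta/3$. Then $E(\tau R)\le\tau^{1-\alpha/4}E(R)$ for all large $R$. For any large $R$, iteration gives
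\[
E(R)\le\tau^{k(1-\alpha/4)}E(\tau^{-k}R)\le CR^{1-\alpha/2}\,\tau^{k\alpha/4}\longrightarrow0\qquad(k\to\infty).
\]
Thus $\gamma^*u-u$ is a constant $c_\gamma$ for each $\gamma$. The map $\gamma\mapsto c_\gamma$ is additive, so $c_\gamma=\xi\cdot\gamma$ for some $\xi\in\R^q$. Therefore $u-\xi\cdot x$ is periodic.
\end{proof}

It remains to prove the Caccioppoli inequality and the averaging lemma. For $\omega_1=\omega_u+dd^cf>0$ we write
\[
\cS(f)=(S(\omega_1)-s)\,\omega_1^n,\qquad \Xi(f)=d^cf\wedge\Theta(\omega_u,\omega_1)-n\,d^cF\wedge\omega_1^{n-1},
\]
where $F=\log(\omega_1^n/\omega_u^n)$. By \eqref{eq:identity}, $\cS(f)=d\,\Xi(f)$. If $\omega_1$ is bounded in $C^2$ and uniformly positive, then
\begin{equation}\label{eq:flux}
|\cS(f)|+|\Xi(f)|\le C|f|_* .
\end{equation}

\begin{proposition}\label{prop:cacc}
Let $R$ be large and let $w=\gamma^*u-u-c$ have mean zero on $M_{3R}$. Then
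\[
\int_{M_R}|dw|^2dV\le R^{-2+3\alpha/8}\int_{M_{3R}}w^2dV .
\]
\end{proposition}

\begin{proof}
Put $L=R^{1-\alpha/8}$, $I(t)=\int_{M_t}|dw|^2dV$ and $\mathsf N=\|w\|_{L^2(M_{3R})}$. By Lemma \ref{lem:grad}, on $M_{3R}$ we have $|w|\le CL$ and $|dw|\le C\log R$. By interior estimates, each higher derivative of $w$ is also $O(\log R)$ on $M_{2R}$.

For $R+L\le t\le2R-2L$, let $\eta$ be a standard radial cutoff function of $x$, equal to $1$ on $M_t$ and to $0$ outside $M_{t+L}$. Set $v=\eta w$. By \eqref{eq:chain},
\[
\omega_u+dd^cv=(1-\eta)\,\omega_u+\eta\,\gamma^*\omega_u+O(L^{-1}\log R)\qquad\text{in }C^3 .
\]
So $v$ satisfies the hypotheses of Proposition \ref{prop:convex} below, with $C_0$ independent of $R$ and with $N=C\log R$. Moreover $|v|_*\le C(|w|_*+|w|/L)$.

Since $d\,\Xi(w)=\cS(w)=0$, both $\cS(v)$ and $\Xi(v)-\eta\,\Xi(w)$ are supported in the shell $\Sigma=\{t\le|x|\le t+L\}$. Also
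\[
\int v\,\cS(v)=-\int dv\wedge\big(\Xi(v)-\eta\,\Xi(w)\big)+\int v\,d\eta\wedge\Xi(w).
\]
From \eqref{eq:flux} and \eqref{eq:interior} we deduce
\begin{align*}
\Big|\int v\,\cS(v)\Big|+\|\cS(v)\|^2&\le C\int_\Sigma\big(|w|_*^2+L^{-2}w^2\big)dV\\
&\le C\big(I(t+2L)-I(t-L)+L^{-2}\mathsf N^2\big).
\end{align*}
In the same way, $\|v\|_*^2\le C(I(t+2L)+L^{-2}\mathsf N^2)$. Apply Proposition \ref{prop:convex} with a fixed small $\delta$. With $K=C(\log R)^m$ it gives
\[
I(t-L)\le\tfrac12I(t+2L)+K\big(I(t+2L)-I(t-L)+L^{-2}\mathsf N^2\big).
\]
Adding $KI(t-L)$ to both sides, we find
\[
I(t-L)\le\Big(1-\frac1{2K+2}\Big)I(t+2L)+L^{-2}\mathsf N^2 .
\]
Iterating $j=\lfloor R/3L\rfloor$ times gives
\[
I(R)\le e^{-j/(2K+2)}I(2R)+(2K+2)L^{-2}\mathsf N^2 .
\]
By \eqref{eq:interior}, $I(2R)\le C\mathsf N^2$. Since $j$ is comparable to $R^{\alpha/8}$ and $L^{-2}=R^{-2+\alpha/4}$, the proposition follows for large $R$.
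\end{proof}

The next estimate is the heart of the paper. Its constants do not depend on the size of the support of $v$.

\begin{proposition}\label{prop:convex}
There is $m=m(q)$ with the following property. Given $C_0>1$ and $\delta\in(0,1)$, there is $C_\delta$ such that
\[
\|dv\|^2\le\delta\|v\|_*^2+C_\delta N^m\Big(\Big|\int v\,\cS(v)\Big|+\|\cS(v)\|^2\Big)
\]
whenever $N\ge1$ and $v\in C_c^\infty(M)$ satisfy
\[
\omega_u+dd^cv\ge C_0^{-1}\omega_u,\qquad \|dd^cv\|_{C^3}\le C_0,\qquad |dv|\le N .
\]
\end{proposition}

\paragraph{Outline of the proof of Proposition \ref{prop:convex}.}
We twist the K-energy by $\lambda(\omega_u+dd^cv)$, with $\lambda$ small. The twisting term is critical at $v$ and supplies the gain $\lambda\|dv\|^2$. We compare $v$ with an approximate critical point $\lambda h$ near $0$, which ideally would solve $Th=-\Delta v$.

This equation need not have a solution with uniform bounds. Lemma \ref{lem:corrector} solves it up to an error $e$ which is small in $L^2$ and pairs almost nonnegatively with $v$. This suffices because, by Lemma \ref{lem:geodesic}, the velocity of the geodesic differs from the difference of its endpoints by a term that is quadratic in the gradient.

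\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $\Lambda\ge1$ be a constant, to be fixed below in terms of $C_0$ and $\omega_u$ only. Put $\kappa=(\delta/N)^2$, take $g$ from Lemma \ref{lem:corrector}, and set
\[
h=\Lambda v+g,\qquad e=Th+\Delta v .
\]
Interior estimates for $\Delta$ give $|v|_*\le CN$. Hence for $B=C_1N\kappa^{-1-q/2}$, with $C_1$ large, we have
\[
|h|_*\le B,\qquad \|h\|_*+\|g\|\le B\|v\|_* .
\]
Let
\[
\lambda=\delta B^{-2},\qquad \omega'=\omega_u+\lambda\,dd^ch,\qquad \psi=v-\lambda h .
\]
Increasing $C_1$, we may assume that $\lambda\Lambda\le1$, that $\lambda B$ is small, and that $\frac12\omega_u\le\omega'\le2\omega_u$. Then $|d\psi|\le2N$ and $\|d\psi-dv\|\le\delta\|v\|_*$.

Apply Lemma \ref{lem:geodesic} with $f_0=\lambda h$ and $f_1=v$. The resulting functions $k_0,k_1$ satisfy
\begin{equation}\label{eq:k}
\|k_i\|_{L^1}\le C\|v\|_*^2,\qquad \|k_i\|\le CN\|v\|_* .
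\end{equation}
Define the form of top degree
\[
\mathcal R=-\lambda^{-1}\cS(\lambda h)+(\Delta_{\omega'}\psi)\,\omega'^n .
\]
Adding part (iii) of that lemma to $\lambda^{-1}$ times part (ii) gives
\begin{equation}\label{eq:main}
c\|d\psi\|^2\le-\int(\psi-k_0)\,\mathcal R-\lambda^{-1}\int(\psi+k_1)\,\cS(v).
\end{equation}
Here $c>0$ depends only on $C_0$ and $n$. We now fix $\Lambda=\max(1,4/(c\sigma))$.

Let $\Xi'$ be the linearization of $\Xi$ at $0$, so that $d\,\Xi'(h)=-Th\,dV$. Then $\mathcal R=e\,dV+d\mathcal Z$, where
\[
\mathcal Z=\Xi'(h)-\lambda^{-1}\Xi(\lambda h)+n\big(d^c\psi\wedge\omega'^{n-1}-d^cv\wedge\omega_u^{n-1}\big).
\]
Taylor's formula gives the pointwise bounds $|\mathcal Z|\le C\lambda B|h|_*$ and $|d\mathcal Z|\le C\lambda B^2$. Using Stokes' theorem and \eqref{eq:k}, we get
\[
\Big|\int(\psi-k_0)\,d\mathcal Z\Big|\le C\|d\psi\|\,\|\mathcal Z\|+C\lambda B^2\|k_0\|_{L^1}\le C\delta\|v\|_*^2 .
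\]
Since $\psi=(1-\lambda\Lambda)v-\lambda g$, Lemma \ref{lem:corrector} and \eqref{eq:k} give
\begin{align*}
-\langle\psi-k_0,e\rangle&\le\frac{\|dv\|^2}{\Lambda\sigma}+\big(\lambda\|g\|+\|k_0\|\big)\|e\|\\
&\le\frac c4\|dv\|^2+CN\sqrt\kappa\,\|v\|_*^2=\frac c4\|dv\|^2+C\delta\|v\|_*^2 .
\end{align*}
For the same reason,
\[
\Big|\int(\psi+k_1)\,\cS(v)\Big|\le\Big|\int v\,\cS(v)\Big|+CN\|v\|_*\|\cS(v)\| .
\]
Insert these three bounds in \eqref{eq:main}, and use $\|d\psi\|^2\ge\frac12\|dv\|^2-\delta^2\|v\|_*^2$. The result is
\[
\|dv\|^2\le C\delta\|v\|_*^2+C\lambda^{-1}\Big(\Big|\int v\,\cS(v)\Big|+N\|v\|_*\|\cS(v)\|\Big).
\]
Here $C$ does not depend on $\delta$ or $N$, and $\lambda^{-1}=C_\delta N^{2q+6}$. Young's inequality, followed by a rescaling of $\delta$, completes the proof.
\end{proof}

We turn to the two lemmas used in this argument. The first transfers the compact theory to $M$.

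\begin{lemma}\label{lem:geodesic}
Let $f_0,f_1\in C_c^\infty(M)$ and $\psi=f_1-f_0$. Suppose that the forms $\omega_i=\omega_u+dd^cf_i$ satisfy $C_2^{-1}\omega_u\le\omega_i\le C_2\,\omega_u$. Then there are compactly supported functions $k_0,k_1\ge0$, and constants $c,C>0$ depending only on $C_2$ and $n$, such that:
\begin{itemize}
\item[(i)] $\|k_i\|_{L^1}\le C\|d\psi\|^2$ and $k_i\le C\sup|d\psi|^2$;
\item[(ii)] $\displaystyle\int(\psi-k_0)\,\cS(f_0)\ge\int(\psi+k_1)\,\cS(f_1)$;
\item[(iii)] $\displaystyle c\|d\psi\|^2\le-\int(\psi-k_0)\,\Delta_{\omega_0}\psi\ \omega_0^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=C_2\sup|d\psi|^2$. Let $\eta$ be a cutoff function equal to $1$ near the support of $\psi$, and put
\[
\psi_t=t\psi-Kt(1-t)\eta^2 .
\]
If $\eta$ varies slowly enough, then $\omega_0+dd^c\psi_t\ge(2C_2)^{-1}\omega_u$ and $4C_2K|d\eta|^2\le1$. The supports of $d\psi$ and $d\eta$ are disjoint. Treating them separately, we find
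\[
|d\dot\psi_t|^2_{\omega_0+dd^c\psi_t}\le2C_2\,\big|d\psi-2K(1-2t)\eta\,d\eta\big|^2\le2K\eta^2=\ddot\psi_t .
\]
So $\psi_t$ is a compactly supported subgeodesic from $0$ to $\psi$.

Let $\eta_R$ be a cutoff function of $x/R$, equal to $1$ on $M_R$. By Lemma \ref{lem:grad} and \eqref{eq:chain},
\[
dd^c(\eta_Ru)=\eta_R\,dd^cu+o(1)\qquad\text{as }R\to\infty .
\]
Hence for large $R$ the forms $\omega+dd^c(\eta_Ru+f_i)$ are K\"ahler. They agree with $\omega_i$ near the support of $\eta$, and with $\omega$ outside a compact set. For large $j$ they therefore define cohomologous K\"ahler forms on the compact manifold $Y=M/j\Z^q$, and $\psi_t$ defines a subgeodesic between them.

The geodesic on $Y$ satisfies $\psi_t\le\phi_t\le t\psi$. Thus the functions $k_0=\psi-\dot\phi_0$ and $k_1=\dot\phi_1-\psi$ satisfy $0\le k_i\le K\eta^2$, and we may regard them as functions on $M$. The remaining assertions are \eqref{eq:I}, \eqref{eq:mono} and \eqref{eq:J}.
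\end{proof}

\begin{lemma}\label{lem:corrector}
Let $v$ be as in Proposition \ref{prop:convex}, and let $\Lambda\ge1$ and $0<\kappa\le1$. There is $g\in C_c^\infty(M)$ such that $e=\Delta v+T(\Lambda v+g)$ satisfies
\[
\|e\|\le C\sqrt\kappa\,\|v\|_*,\qquad \langle v,e\rangle\ge-\frac{\|dv\|^2}{\Lambda\sigma},
\]
and
\[
\|g\|_{H^4}\le C\kappa^{-1}\|v\|_*,\qquad \|g\|_{C^4}\le C\kappa^{-1-q/2}.
\]
The constant $C$ depends only on $\Lambda$, $C_0$ and $\omega_u$.
\end{lemma}

\begin{proof}
We may assume $v\ne0$. G{\aa}rding's inequality and $T\ge0$ give
\begin{equation}\label{eq:garding}
\langle(T+\kappa)\varphi,\varphi\rangle\ge c\kappa\|\varphi\|_{H^2}^2 .
\end{equation}
Put $f=\Delta v+\Lambda Tv$. This function depends only on $dd^cv$, so $\|f\|_{C^1}\le C$. Solve $(T+\kappa)g=-f$ in $H^2(M)$. Then $e=-\kappa g$. Since $\|g\|\le\kappa^{-1}\|f\|$ and $\|Tg\|\le2\|f\|$, elliptic regularity gives the $H^4$ bound.

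By \eqref{eq:gap} and the Cauchy--Schwarz inequality,
\begin{align*}
\langle Tg,g\rangle+\kappa\|g\|^2&\le\|dv\|\,\|dg\|+\Lambda\langle Tv,v\rangle^{1/2}\langle Tg,g\rangle^{1/2}\\
&\le C\|v\|_*\langle Tg,g\rangle^{1/2}.
\end{align*}
Hence $\kappa\|g\|^2\le C\|v\|_*^2$, which is the bound on $\|e\|$.

Next let $p=\kappa(T+\kappa)^{-1}v$. Then $\langle v,e\rangle=\langle p,f\rangle$. Since $v=p+\kappa^{-1}Tp$, we have $\langle Tp,v\rangle\ge\langle Tp,p\rangle$. Therefore
\[
\langle v,e\rangle\ge-\|dp\|\,\|dv\|+\Lambda\sigma\|dp\|^2\ge-\frac{\|dv\|^2}{4\Lambda\sigma}.
\]

For the pointwise bound, fix $y\in\R^q$ and let $\rho=(1+|x-y|^2)^{1/2}$. All derivatives of $\rho$ of positive order are bounded. So conjugating $T$ by $\exp(\varepsilon\rho)$ changes its quadratic form by at most $C\varepsilon\|\cdot\|_{H^2}^2$. If $\varepsilon$ is a small multiple of $\kappa$, then \eqref{eq:garding} gives
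\[
\|\exp(-\varepsilon\rho)\,g\|\le C\kappa^{-1}\|\exp(-\varepsilon\rho)f\|\le C\kappa^{-1-q/2}.
\]
As $y$ is arbitrary, interior estimates give the $C^4$ bound.

Finally, replace $g$ by $\eta_Rg$. These functions converge to $g$ in $H^4$ as $R\to\infty$, and their $C^4$ norms are at most $C\|g\|_{C^4}$. So all four estimates hold for large $R$.
\end{proof}

The last ingredient in the proof of Theorem \ref{thm:A} identifies the averaged equation.

\begin{lemma}\label{lem:average}
The matrix $A^{ij}=\int_X\Omega^{ij}\wedge\Theta(\omega,\omega)$ is positive definite. For each fixed $\gamma\in\Gamma$,
\begin{equation}\label{eq:average}
\sup_{|y|\le R}\big|[\Omega^{ij}\wedge\Theta(\omega_u,\gamma^*\omega_u)](y)-A^{ij}\big|\le CR^{-\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $\Theta(\omega_u,\gamma^*\omega_u)-\Theta(\omega,\omega)$ is a finite sum of terms $dd^cf\wedge\Upsilon$. In each term, $\Upsilon$ is closed and bounded, and $f$ is one of $u$, $\gamma^*u$ and $\log(\omega_u^n/\omega^n)$. Move $dd^c$ onto the averaging kernel and use \eqref{eq:chain}. For $|y|\le R$ this gives
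\[
\big|[\Omega^{ij}\wedge dd^cf\wedge\Upsilon](y)\big|\le C\ell^{-2}\sup_{M_{2R}}|f|\le CR^{-\alpha/2}.
\]
The periodic form $\Omega^{ij}\wedge\Theta(\omega,\omega)$ has average $A^{ij}+O(1/\ell)$, so \eqref{eq:average} follows.

Let $0\ne\xi\in\R^q$ and $\beta=\partial(\xi\cdot x)$. This is a nonzero periodic holomorphic $1$-form, and $\sum\xi_i\xi_j\Omega^{ij}=i\beta\wedge\bar\beta$. Since $S(\omega_u)=s$, a computation in an orthonormal frame gives
\[
i\beta\wedge\bar\beta\wedge\Theta(\omega_u,\omega_u)=-\Ric(\beta,\beta)\,dV .
\]
Put $\zeta_\ell=\ell^{-q/2}\zeta(-x/\ell)$. Apply Lemma \ref{lem:gap} to the vector field dual to $\zeta_\ell\bar\beta$, and then use the Bochner formula:
\[
\sigma\|\zeta_\ell\beta\|^2\le\|\nabla^{1,0}(\zeta_\ell\beta)\|^2=\|\nabla^{0,1}(\zeta_\ell\beta)\|^2-\int\zeta_\ell^2\Ric(\beta,\beta)\,dV .
\]
As $R\to\infty$, the left side stays bounded away from zero. The first term on the right is $O(\ell^{-2})$, because $\beta$ is holomorphic. The second term converges to $A(\xi,\xi)$, by \eqref{eq:average} with $\gamma=0$. Hence $A(\xi,\xi)>0$.
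\end{proof}

\section{Descent of existence along amenable covers}\label{sec:B}

To prove Theorem \ref{thm:B}, we cut off $u$ and obtain almost cscK metrics on large finite covers of $X$. Their potentials are uniformly bounded, and they serve as competitors for the minimizers of the twisted K-energy on $X$. This bounds the twisted minimizers as the twisting tends to zero, in the manner of \cite[Section 3]{BDL2}.

We use the following known results. Here $\cJ=\cJ_\omega$, which is Aubin's functional $I-J$. It is nonnegative, and on normalized potentials its growth is comparable to that of the distance $d_1$.

\begin{itemize}
\item[(a)] A finitely generated, residually finite, amenable group has a F{\o}lner sequence consisting of transversals of finite index normal subgroups \cite{We}.
\item[(b)] If $\lambda>0$ and $\cK+\lambda\cJ$ is $d_1$-proper, then it has a smooth critical point \cite{CC}.
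\item[(c)] The K-energy extends to the finite energy space $\mathcal E^1$ as a $d_1$-lower semicontinuous function with the same infimum. A normalized sequence on which $\cK$ and $\cJ$ are bounded above has a $d_1$-convergent subsequence \cite{BBEGZ,BDL1}.
\item[(d)] Every minimizer of $\cK$ in $\mathcal E^1$ is a smooth cscK potential \cite{CC}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:reg} and the boundedness of $u$, all derivatives of $u$ are bounded. By (a), there are finite index normal subgroups $\Gamma_j$, with fundamental domains $U_j\subset M$, having the following property. For each fixed $L$, the points of $U_j$ within distance $L$ of its complement make up a proportion of its volume that tends to zero.

Choose cutoff functions $\eta_j$ supported in the interior of $U_j$, equal to $1$ at distance at least $L$ from the complement, and with $|\nabla^k\eta_j|\le C_k/L$ for $k\ge1$. Fix $L$ large. Then $u_j=\eta_ju$ defines a K\"ahler potential on $Y_j=M/\Gamma_j$. The metrics $\omega_{u_j}$ are uniformly equivalent to $\omega$ and uniformly bounded in $C^2$.

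Their scalar curvatures equal the constant $s=S(\omega_u)$ outside sets of relative volume tending to zero. The average scalar curvature of $Y_j$ is that of $X$, so $s=\bar S$. Writing $V_j$ for the volume of $Y_j$, we conclude that
\[
\varepsilon_j:=V_j^{-1}\int_{Y_j}|S(\omega_{u_j})-\bar S|\,\omega_{u_j}^n\longrightarrow0 .
\]
Computing along the path $tu_j$ also gives $|\cK(u_j)|+\cJ(u_j)\le C_*$, with $C_*$ independent of $j$.

Let $\phi$ be a K\"ahler potential on $X$. Apply Theorem \ref{thm:slope} on $Y_j$, with $\lambda=0$, to the geodesic from $u_j$ to $\phi$. This gives
\[
\cK(\phi)\ge\cK(u_j)-\varepsilon_j\sup|\phi-u_j| .
\]
Letting $j\to\infty$, we see that the infimum $\cK_0$ of the K-energy on $X$ satisfies
\begin{equation}\label{eq:inf}
\cK_0\ge\limsup_j\cK(u_j)\ge-C_* .
\end{equation}
Hence $\cK+\lambda\cJ$ is proper for each $\lambda>0$. By (b), it has a smooth critical point $\phi_\lambda$ on $X$.

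The pullback of $\phi_\lambda$ to $Y_j$ is again a critical point. By Theorem \ref{thm:slope}, it is a minimizer both on $X$ and on $Y_j$. Thus
\[
\cK_0+\lambda\cJ(\phi_\lambda)\le\cK(\phi_\lambda)+\lambda\cJ(\phi_\lambda)\le\cK(u_j)+\lambda C_* .
\]
By \eqref{eq:inf}, it follows that $\cJ(\phi_\lambda)\le C_*$ and $\cK(\phi_\lambda)\le\cK_0+\lambda C_*$ for all $\lambda>0$. By (c), after normalization a subsequence of $\phi_\lambda$ converges as $\lambda\to0$ to a minimizer of $\cK$ in $\mathcal E^1$. By (d), this minimizer is a smooth cscK potential.
\end{proof}

\end{document}
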